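\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\wh{\widehat}
\def\dd{\operatorname{d}}
\def\dh{\widehat{\operatorname{d}}}
\def\conv{\operatorname{conv}}
\def\clu#1#2{\operatorname{clust}_{#1^{**}}(#2)}
\def\de#1{\delta\left(#1\right)}
\def\wde#1{\widetilde{\delta}\left(#1\right)}
\def\wcl#1{\overline{#1}^{\,w^*}}
\def\cat{{}^\frown}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Quantitative weak sequential completeness]{Quantitative weak sequential completeness: $u$-summands and renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B03}
\keywords{weakly sequentially complete Banach space; $u$-summand; quantitative weak sequential completeness; equivalent norm}

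\begin{abstract}
We extend the sharp quantitative form of weak sequential completeness from $L$-embedded spaces to all Banach spaces which are $u$-summands in their biduals. This answers a question of Kalenda, Pfitzner and Spurn\'y. The proof gives an inequality valid in every Banach space, which leads to an exact characterization of separable $C$-weakly sequentially complete spaces. We then turn to a renorming question of Godefroy. For each $C\ge\frac12$ we construct a separable $C$-weakly sequentially complete space on which no equivalent norm has a smaller constant. In particular, a quantitatively weakly sequentially complete space need not satisfy the inequality of Godefroy, Kalton and Li under any equivalent norm.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A Banach space is \emph{weakly sequentially complete} when all its weakly Cauchy sequences converge weakly. This paper is about the constants that measure this property. We work over the real field and use the notation of \cite{KPS}.

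For a bounded sequence $(x_k)$ in a Banach space $X$, the set of its weak* cluster points in $X^{**}$ is denoted by $\clu{X}{x_k}$. The diameter of this set is
\[
\de{x_k}=\sup_{f\in B_{X^*}}\Big(\limsup_{k\to\infty}f(x_k)-\liminf_{k\to\infty}f(x_k)\Big),
\]
and $\wde{x_k}$ is the infimum of $\delta$ over all subsequences of $(x_k)$. We write $\dd(A,B)$ for the distance of two sets and put $\dh(A,B)=\sup_{a\in A}\dd(a,B)$. As in \cite{KS}, the space $X$ is \emph{$C$-weakly sequentially complete} (\emph{$C$-wsc}) if
\begin{equation}\label{Cwsc}
\dh(\clu{X}{x_k},X)\le C\,\de{x_k}
\end{equation}
for all bounded sequences $(x_k)$ in $X$. It is \emph{quantitatively wsc} if this holds for some $C$.

Suppose that $X$ is \emph{$L$-embedded}, i.e., some projection $P$ of $X^{**}$ onto $X$ satisfies $\norm{x^{**}}=\norm{Px^{**}}+\norm{x^{**}-Px^{**}}$ for all $x^{**}$. Godefroy, Kalton and Li \cite[Lemma IV.7]{GKL} proved that $X$ is then $1$-wsc. Kalenda, Pfitzner and Spurn\'y \cite[Theorem 1]{KPS} lowered the constant to $\frac12$. No nonreflexive space has a smaller one \cite[Proposition 1.2]{KS}. Later work has mostly concerned the quantitative Schur property and measures of weak non-compactness, see \cite{KS,K,NPS}. Our starting point is the following pair of questions.

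The first one closes \cite{KPS}. The space $X$ is a \emph{$u$-summand in its bidual} if some projection $P$ of $X^{**}$ onto $X$ satisfies $\norm{I-2P}=1$. Such spaces are weakly sequentially complete (see \cite{GKS,A}), and it was asked whether they are quantitatively wsc.

The second one is due to Godefroy \cite[p.\,829]{G2}, who asked which weakly sequentially complete spaces have an equivalent $1$-wsc norm. Being quantitatively wsc is an isomorphic property, so it is a necessary condition. By \cite[Example 4]{KPS} some weakly sequentially complete spaces fail it. This leaves open whether the condition is sufficient.

We treat both questions by means of one quantity defined on the bidual. Call a nonempty set $A\subset X^*$ \emph{weak* symmetric} if $-A\subset\wcl{A}$, and for $x^{**}\in X^{**}$ set
\[
\sigma(x^{**})=\sup\Big\{\inf_{f\in A}x^{**}(f): A\subset B_{X^*}\text{ is weak* symmetric}\Big\}.
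\]
This is a variant of the index of fragmentability from \cite{ACN}. We always have $0\le\sigma(x^{**})\le\dd(x^{**},X)$, see Lemma~\ref{basic}. Our first theorem answers the question from \cite{KPS} affirmatively and with the best possible constant.

\begin{thm}\label{T1}
Let $(x_k)$ be a bounded sequence in a Banach space $X$. Then
\begin{equation}\label{general}
2\sigma(x^{**})\le\de{x_k}\qquad\text{for each }x^{**}\in\clu{X}{x_k}.
\end{equation}
If $X$ is a $u$-summand in its bidual, then $\sigma(x^{**})=\dd(x^{**},X)$ for all $x^{**}\in X^{**}$, and
\begin{align}
2\dh(\clu{X}{x_k},X)&\le\de{x_k},\label{u1}\\
2\dd(\clu{X}{x_k},X)&\le\wde{x_k}.\label{u2}
\end{align}
\end{thm}

Inequality \eqref{general} needs no assumption on $X$. In separable spaces it loses no information, so we obtain a description of the norms for which \eqref{Cwsc} holds.

\begin{thm}\label{T2}
Let $X$ be a Banach space and $C>0$. Consider the following statements.
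\begin{itemize}
\item[(i)] $\dd(x^{**},X)\le2C\sigma(x^{**})$ for each $x^{**}\in X^{**}$.
\item[(ii)] $X$ is $C$-wsc.
\item[(iii)] $\dd(\clu{X}{x_k},X)\le C\,\de{x_k}$ for each bounded sequence $(x_k)$ in $X$.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $X$ is separable, the three statements are equivalent. In general, {\rm(iii)} implies {\rm(i)} with $2C$ in place of $C$.
\end{thm}

The main construction of the paper shows that the necessary condition in Godefroy's question is not sufficient. In fact, every number in $[\frac12,\infty)$ is the least constant that renorming can achieve on some separable space.

\begin{thm}\label{T3}
For each $C\ge\frac12$ there is a separable $C$-wsc Banach space $X$ with the following property. Whenever $0<C'<C$ and $Z$ is a separable Banach space containing an isomorphic copy of $X$, there is a bounded sequence $(z_k)$ in $Z$ such that
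\[
\dd(\clu{Z}{z_k},Z)>C'\,\de{z_k}.
\]
In particular, no equivalent norm on $X$ is $C'$-wsc.
\end{thm}

\begin{remark}
(a) Theorem~\ref{T1} covers all $L$-embedded spaces and all weakly sequentially complete Banach lattices. Indeed, such a lattice is a projection band in its bidual \cite[Theorem 1.c.4]{LT2}, and the band projection satisfies $|(I-2P)x^{**}|=|x^{**}|$. Thus a Banach lattice is either $\frac12$-wsc in its given norm or not weakly sequentially complete at all.

(b) For a closed subspace $Y$ of $Z$ and $y^{**}\in Y^{**}$ we have $\dd(y^{**},Y)\le2\dd(y^{**},Z)$, because $\dd(z,Y)=\dd(z,Y^{**})$ for $z\in Z$. So subspaces of $\frac12$-wsc spaces are $1$-wsc. Hence, for $C>1$, the space from Theorem~\ref{T3} embeds into no $u$-summand in its bidual, separable or not.
\end{remark}

The assumption $\norm{I-2P}=1$ in Theorem~\ref{T1} cannot be replaced by any larger bound, even at the cost of the constant. This follows from a simple renorming of the James space. Renormings of this kind are familiar from the study of the $M(r,s)$-inequality \cite{CN}, and we include a proof only for completeness.

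\begin{example}\label{E}
For each $\ep>0$ there are a Banach space $X$ which is not weakly sequentially complete and a projection $P$ of $X^{**}$ onto $X$ such that
\[
\norm{Px^{**}}+\norm{x^{**}-Px^{**}}\le(1+\ep)\norm{x^{**}},\qquad x^{**}\in X^{**}.
\]
In particular, $\norm{I-2P}\le1+\ep$.
\end{example}

\section{Proof of Theorem~\ref{T1}}

We first collect elementary properties of $\sigma$. It is immediate that finite sums, scalar multiples and convex hulls of weak* symmetric sets are weak* symmetric.

\begin{lemma}\label{basic}
Let $X$ be a Banach space and $x^{**}\in X^{**}$.
\begin{itemize}
\item[(i)] If $A\subset X^*$ is weak* symmetric and $U=-U$ is a weak* open neighborhood of $0$, then $U\cap\conv A$ is weak* symmetric.
\item[(ii)] $0\le\sigma(x^{**})=\sigma(x^{**}-x)\le\dd(x^{**},X)$ for each $x\in X$.
\item[(iii)] Suppose that $X$ is the $\ell_2$-sum of spaces $X_n$, and write $x^{**}=(x_n^{**})$. Then $\dd(x^{**},X)^2=\sum_n\dd(x_n^{**},X_n)^2$. If $c<(\sum_n\sigma(x_n^{**})^2)^{1/2}$, then there are $\kappa\in(0,1)$ and a weak* symmetric set $A\subset(1-\kappa)B_{X^*}$, supported by a finite set of coordinates, such that $x^{**}>c$ on $A$.
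\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\wcl{\conv A}$ is convex and symmetric, so it contains $0$. Hence $U\cap\conv A\ne\emptyset$. Moreover, $-(U\cap\conv A)\subset U\cap\wcl{\conv A}\subset\wcl{U\cap\conv A}$.

(ii) The set $A=\{0\}$ gives $\sigma\ge0$. Applying (i) to $U=\{f:|f(x)|<\ep\}$ we get $\sigma(x^{**}-x)\ge\sigma(x^{**})-\ep$ for each $\ep>0$. The roles of $x^{**}$ and $x^{**}-x$ can be exchanged, so equality follows. Finally, $\sigma(x^{**}-x)\le\norm{x^{**}-x}$.

(iii) The formula for the distance is clear. Choose finitely many numbers $\theta_n\ge0$ with $\sum\theta_n^2<1$, and weak* symmetric sets $A_n\subset B_{X_n^*}$, such that $\sum\theta_n\inf_{A_n}x_n^{**}>c$. Then $A=\sum\theta_nA_n$ works.
\end{proof}

We prove \eqref{general}. Let $x^{**}\in\clu{X}{x_k}$ and $c<\sigma(x^{**})$. Choose a weak* symmetric set $A\subset B_{X^*}$ on which $x^{**}>c$. Its weak* closure $K$ is compact and symmetric. For each $n$ the set
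\[
G_n=\{f\in K: f(x_k)>c\text{ for some }k\ge n\}
\]
is relatively open in $K$ and contains $A$. Thus both $G_n$ and $-G_n$ are open and dense in $K$. By the Baire theorem some $f$ lies in all these sets. Then $\limsup f(x_k)\ge c$ and $\liminf f(x_k)\le-c$, so $\de{x_k}\ge2c$. This gives \eqref{general}.

The next lemma is the geometric ingredient. The idea of combining this symmetry condition with a Baire category argument goes back to the qualitative results of Maurey \cite{M} and Godefroy \cite{G1} on functionals of the first Baire class.

\begin{lemma}\label{sym}
Let $u\in X^{**}$ satisfy $\norm{x+u}=\norm{x-u}$ for all $x\in X$. Then $\sigma(u)=\norm u$.
\end{lemma}

\begin{proof}
We may assume that $u\ne0$. Then $u\notin X$, since otherwise we could take $x=u$. Let $c<\norm u$. It is enough to show that $A=\{f\in B_{X^*}:u(f)>c\}$ is weak* symmetric. Given $f\in A$, the functional
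\[
x+tu\mapsto-f(x)+t\,u(f)
\]
has norm at most one on $X\oplus\er u$. By the Hahn--Banach and Goldstine theorems it is the pointwise limit of a net $(f_i)$ from $B_{X^*}$. Then $f_i\to-f$ in the weak* topology and $u(f_i)\to u(f)>c$. Hence $-f\in\wcl A$.
\end{proof}

Now let $P$ be a projection of $X^{**}$ onto $X$ with $\norm{I-2P}=1$. As $(I-2P)^2=I$, the operator $I-2P$ is an isometry. So Lemma~\ref{sym} applies to $u=x^{**}-Px^{**}$ for any $x^{**}\in X^{**}$. By Lemma~\ref{basic}(ii),
\[
\dd(x^{**},X)\le\norm u=\sigma(u)=\sigma(x^{**})\le\dd(x^{**},X).
\]
Together with \eqref{general} this yields \eqref{u1}. Cluster points of a subsequence are cluster points of $(x_k)$, so \eqref{u2} follows from \eqref{u1} applied to all subsequences. The theorem is proved.

\section{Proof of Theorem~\ref{T2}}

The implication (i)$\Rightarrow$(ii) follows from \eqref{general}, and (ii)$\Rightarrow$(iii) is trivial. The remaining assertions are immediate consequences of the following proposition, which is a quantitative relative of the Odell--Rosenthal lemma on Baire-one elements of the bidual \cite{OR}.

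\begin{prop}\label{converse}
Let $x^{**}\in X^{**}$, $c>\sigma(x^{**})$ and $0<r<\dd(x^{**},X)$. Then there is a bounded sequence $(x_k)$ in $X$ with
\[
\de{x_k}\le2c\qquad\text{and}\qquad\dd(\clu{X}{x_k},X)\ge r/2.
\]
If $X$ is separable, $r/2$ can be replaced by $r$.
\end{prop}

\begin{proof}
All topological notions in $X^*$ refer to the weak* topology.

\emph{Step 1: Approximation.} By a \emph{condition} we mean a pair $(D,\beta)$, where $D\subset X^*$ is nonempty, compact and convex, and $\beta>\sup_Dx^{**}$. A vector $x\in X$ \emph{satisfies} it if $f(x)<\beta$ for all $f\in D$. We claim that finitely many conditions $(D_i,\beta_i)$ can always be satisfied simultaneously.

The set $Q=\conv\bigcup_i(D_i\times\{\beta_i\})$ is compact in $X^*\times\er$, and $x^{**}(f)<\beta$ for all $(f,\beta)\in Q$. So $Q$ misses the half-line $\{0\}\times(-\infty,0]$. The separation theorem gives $x\in X$ and $\tau\ge0$ with
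\[
\inf\{\tau\beta-f(x):(f,\beta)\in Q\}>0.
\]
After increasing $\tau$ slightly we may assume that $\tau>0$. Then $x/\tau$ satisfies the given conditions.

\emph{Step 2: A derivation.} We use the derivation behind the separation rank, see \cite{KL}. Fix a rational number $q$. Define decreasing compact convex sets $K_\xi=K_\xi^q$ by transfinite induction. Let $K_0=B_{X^*}$, take intersections at limit ordinals, and put $K_{\xi+1}=\wcl{A_\xi^+}\cap\wcl{A_\xi^-}$, where
\[
A_\xi^+=\{f\in K_\xi:x^{**}(f)>q+c\},\qquad A_\xi^-=\{f\in K_\xi:x^{**}(f)<q-c\}.
\]
Suppose that $K_{\xi+1}=K_\xi\ne\emptyset$. Then $\frac12(A_\xi^+-A_\xi^-)$ is dense in the symmetric set $\frac12(K_\xi-K_\xi)$, and $x^{**}>c$ on it. This contradicts $c>\sigma(x^{**})$. Hence $K_\xi$ is eventually empty.

Let $M\subset B_{X^*}$ be nonempty, compact and convex. By compactness there is a largest ordinal $\xi=\xi_q(M)$ with $M\cap K_\xi\ne\emptyset$. The compact convex sets $M\cap\wcl{A_\xi^+}$ and $M\cap\wcl{A_\xi^-}$ are disjoint. Separating them by a closed hyperplane (nothing is needed if one of them is empty), we can write
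\[
M\cap K_\xi=D^q_1(M)\cup D^q_2(M),
\]
where the two sets on the right are compact and convex, $x^{**}\le q+c$ on $D_1^q(M)$, and $x^{**}\ge q-c$ on $D_2^q(M)$. We fix such a decomposition for each $q$ and $M$.

\emph{Step 3: The sequence.} Let $(u_k)$ be a dense sequence in $X$ if $X$ is separable, and let $u_k=0$ otherwise. Suppose that $x_i$ has been chosen for $i<k$. The distance of $x^{**}$ from any finite-dimensional subspace of $X$ exceeds $r$. So there is $f_k\in B_{X^*}$ which vanishes at $x_i$ and $u_i$ for $i<k$ and satisfies $x^{**}(f_k)>r$. Let $\mathcal M_k$ be the countable family of all nonempty sets
\[
\{f\in B_{X^*}:f(x_i)\in I_i\text{ for }i<k\},
\]
where the $I_i$ are compact intervals with rational endpoints. Arrange the following conditions into a sequence $\mathcal C_k$, omitting pairs whose first entry is empty:
\begin{gather*}
(B_{X^*},\norm{x^{**}}+1),\qquad(\{-f_k\},-r),\\
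(D_1^q(M),q+c+\tfrac1m),\quad(-D_2^q(M),c-q+\tfrac1m)\qquad(q\in\mathbb Q,\ M\in\mathcal M_k,\ m\in\en).
\end{gather*}
By Step 1 we can choose $x_k$ satisfying the first $k$ conditions from each of $\mathcal C_1,\dots,\mathcal C_k$. In this way every listed condition is satisfied by all but finitely many terms of $(x_k)$. In particular, the sequence is bounded.

\emph{Step 4: The estimates.} Let $g\in B_{X^*}$ and $q\in\mathbb Q$. Put
\[
N=\{f\in B_{X^*}:f(x_i)=g(x_i)\text{ for all }i\},\qquad\xi=\xi_q(N).
\]
The set $N$ is the intersection of a decreasing sequence from $\bigcup_k\mathcal M_k$. By compactness, some member $M$ of this sequence misses $K^q_{\xi+1}$, and then $\xi_q(M)=\xi$. Any $f\in N\cap K^q_\xi$ therefore belongs to $D_1^q(M)\cup D_2^q(M)$. It follows that
\[
\limsup_kg(x_k)\le q+c\qquad\text{or}\qquad\liminf_kg(x_k)\ge q-c.
\]
Since $q$ and $g$ were arbitrary, $\de{x_k}\le2c$.

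Finally, let $y^{**}\in\clu{X}{x_k}$ and let $f$ be a cluster point of $(f_k)$. Then $y^{**}(f_k)\ge r$ for all $k$. Also $y^{**}(f)=0$, because $f$ vanishes at each $x_i$. So for each $x\in X$ we have
\[
\norm{y^{**}-x}\ge r-f(x)\qquad\text{and}\qquad\norm{y^{**}-x}\ge f(x),
\]
and hence $\norm{y^{**}-x}\ge r/2$. If $X$ is separable, then $f=0$, because $f$ vanishes at each $u_i$. In this case $\norm{y^{**}-x}\ge r$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Throughout this section $\rho=2C\ge1$. We say that a Banach space $Y$ has property $(S_\rho)$ if $\dd(y^{**},Y)\le\rho\,\sigma(y^{**})$ for all $y^{**}\in Y^{**}$. By \eqref{general}, such a space is $C$-wsc.

To each nonzero separable space $Y$ we assign a separable space $X(Y)$. This operation preserves $(S_\rho)$, but it multiplies by at least $C/C'$ the distortion needed to embed the space into a separable $C'$-wsc space. We then iterate it. The space $X(Y)$ is built around a bounded, infinitely branching tree, like those used in the study of the point of continuity property (cf.\ \cite{GM}).

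Let $T$ be the set of all finite sequences of natural numbers, including $\emptyset$. We write $s\prec t$ if $s$ is a proper initial segment of $t$, and $s\cat n$ for the immediate successors of $s$. A \emph{subtree} is a nonempty subset of $T$ closed under taking initial segments. A \emph{branch} is a sequence $(s_k)$ such that $s_1=\emptyset$ and each $s_{k+1}$ is an immediate successor of $s_k$.

Let $V=\ell_2(T;\er\oplus_\infty Y)$, with norm $\norm{\cdot}_2$, and let $j_s:\er\oplus_\infty Y\to V$ be the embedding onto the $s$-th coordinate. An element of $V^*$ is a family $f=(\alpha_s,y_s^*)_{s\in T}$, and its norm is
\[
\norm f_2=\Big(\sum_{s\in T}|f|_s^2\Big)^{1/2},\qquad\text{where }|f|_s=|\alpha_s|+\norm{y_s^*}.
\]
We call $f$ \emph{scalar} if all $y_s^*$ are zero. Fix a dense sequence $(y_n)$ in $B_Y$ and define vectors $a_t\in V$ by
\[
a_\emptyset=0,\qquad a_{s\cat n}=a_s+j_s(1,y_n).
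\]
For $f\in V^*$ let $\wh f(t)=f(a_t)$, $t\in T$. Thus $\wh f(\emptyset)=0$ and
\begin{equation}\label{increment}
\wh f(s\cat n)-\wh f(s)=\alpha_s+y_s^*(y_n),\qquad|\wh f(s\cat n)-\wh f(s)|\le|f|_s.
\end{equation}
Consider the following weak* compact absolutely convex subsets of $V^*$:
\begin{align*}
B&=\{f\in V^*:\norm f_2\le1,\ \|\wh f\|_\infty\le1\},\\
H&=\Big\{f\in B:\sum_k|\wh f(s_{k+1})-\wh f(s_k)|\le2\text{ for each branch }(s_k)\Big\},\\
W&=B+(\rho-1)H.
\end{align*}
Note that $B\subset W\subset\rho B$, and that $B$ absorbs every finitely supported functional. Hence $\norm v=\max_{f\in W}f(v)$ is a norm on $V$. Let $X(Y)$ be the completion of $V$ in this norm.

As $\norm v\le\rho\norm v_2$, the space $X(Y)$ is separable. By the bipolar theorem its dual unit ball is $W$. Finitely supported vectors are dense in $X(Y)$, so the weak* topology on $W$ is that of coordinatewise weak* convergence. We record two more facts:
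\begin{gather}
\norm{j_s(0,y)}=\rho\norm y\qquad(s\in T,\ y\in Y),\label{copy}\\
\norm{a_{s_k}}\le\rho\quad\text{and}\quad\de{a_{s_k}}\le2\qquad\text{for each branch }(s_k).\label{branch}
\end{gather}
For \eqref{copy}, observe that a functional whose only nonzero coordinate is $(0,y^*)$, with $\norm{y^*}\le1$, belongs to $H$. The first part of \eqref{branch} follows from $W\subset\rho B$. The second part holds because $|\wh g|\le1$ for $g\in B$, while $\wh h$ converges along each branch for $h\in H$.

\begin{prop}\label{upper}
If $Y$ has $(S_\rho)$, then $X(Y)$ has $(S_\rho)$.
\end{prop}

\begin{proof}
Write $X=X(Y)$, and fix $x^{**}\in X^{**}$ and $\ep>0$.

\emph{Step 1: A decomposition of $x^{**}$.} Let
\[
S=\inf_{\eta>0}\ \sup\{x^{**}(f):f\in B,\ \norm f_2\le\eta\}.
\]
For a suitable $\eta\in(0,1]$ we have
\[
|x^{**}(f)|\le(S+\ep)\max\{\norm f_2/\eta,\|\wh f\|_\infty\},\qquad f\in X^*.
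\]
By the Hahn--Banach theorem there are $v=(\lambda_s,y_s^{**})_{s\in T}\in V^{**}$ and $\mu\in\ell_\infty(T)^*$ such that $\norm\mu\le S+\ep$ and
\[
x^{**}(f)=v(f)+\mu(\wh f),\qquad f\in X^*.
\]
Put $R=(\sum_s\sigma(y_s^{**})^2)^{1/2}$. Since $W\subset\rho B$, we have $\norm{x^{**}-w}\le\rho(\norm\mu+\norm{v-w}_2)$ for each $w\in V$. Lemma~\ref{basic}(iii) and property $(S_\rho)$ of $Y$ now give
\begin{equation}\label{dist}
\dd(x^{**},X)\le\rho(S+\ep+\rho R).
\end{equation}
We are going to show that
\begin{equation}\label{goal}
\sigma(x^{**})\ge S+\rho R-(4\rho+5)\ep.
\end{equation}
These two estimates yield $\dd(x^{**},X)\le\rho\,\sigma(x^{**})+\rho(4\rho+6)\ep$, which proves the proposition.

\emph{Step 2: Functionals detecting $R$.} Apply Lemma~\ref{basic}(iii) to the element $(y_s^{**})$ of $\ell_2(T;Y)^{**}$. We get a finite subtree $T_0$, a number $\kappa\in(0,1)$ and a weak* symmetric set $A_0\subset V^*$. It consists of functionals $f=(0,y_s^*)_s$ which are supported by $T_0$ and satisfy
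\[
\norm f_2\le1-\kappa,\qquad v(f)>R-\ep.
\]
By Lemma~\ref{basic}(i) we may assume in addition that
\[
\sum_{s\cat n\in T_0}|y_s^*(y_n)|<\kappa\qquad\text{for all }f\in A_0.
\]
Let $f\in A_0$ and follow any branch. The steps inside $T_0$ change $\wh f$ by less than $\kappa$ in total. The step leaving $T_0$ changes it by at most $1-\kappa$, and afterwards it is constant. Thus $\wh f$ has variation at most $1$ along each branch. In particular, $|\wh f|\le1$.

\emph{Step 3: Functionals detecting $S$.} Let $T_0\subset T_1\subset T_2\subset\cdots$ be finite subtrees with union $T$. For each $n\ge1$ there is $g_n\in B$, with $\norm{g_n}_2$ as small as we wish, such that
\[
|g_n|_s=0\text{ for }s\in T_n\qquad\text{and}\qquad\mu(\wh g_n)>S-\ep.
\]
Indeed, by the definition of $S$ there are $p_i\in B$ with $\norm{p_i}_2\to0$ and $\liminf\mu(\wh p_i)\ge S$. Deleting the coordinates in $T_n$ changes $\wh p_i$ uniformly by at most $\ep_i=\sum_{s\in T_n}|p_i|_s$, and $\ep_i\to0$. It remains to divide the resulting functional by $1+\ep_i$ and to take $i$ large.

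Define
\[
\gamma_s=2\sum_{n\ge1}|g_n|_s,\qquad\varphi(t)=\min\Big\{1,\sum_{s\prec t}\gamma_s\Big\}.
\]
We choose the $g_n$ so small that $\sum_n\norm{g_n}_2<\infty$ and
\begin{equation}\label{small}
2\norm\gamma_2\le\kappa,\qquad\norm v_2\norm\gamma_2\le\ep.
\end{equation}
The value $\varphi(s\cat m)$ does not depend on $m$, and $0\le\varphi(s\cat m)-\varphi(s)\le\gamma_s$. For $s\in T_0$ we have $\varphi(s)=\varphi(s\cat m)=0$. Further, $|\wh g_n|\le\varphi$ by \eqref{increment}. If $|\mu|$ denotes the modulus of $\mu$ in the lattice $\ell_\infty(T)^*$, then
\begin{equation}\label{mass}
|\mu|(1-\varphi)\le|\mu|(1-|\wh g_n|)\le\norm\mu-\mu(\wh g_n)<2\ep.
\end{equation}

\emph{Step 4: Cutting off the set $A_0$.} For $f\in A_0$ let $Lf$ be the sum of $f$ and the scalar functional with coordinates
\[
\alpha_s=-\wh f(s)\big(\varphi(s\cat1)-\varphi(s)\big).
\]
Then $\norm{Lf-f}_2\le\norm\gamma_2$. Along any branch, $\varphi$ vanishes up to and including the first node outside $T_0$, and $\wh f$ is constant from that node on. Using \eqref{increment} we get
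\[
\wh{Lf}=(1-\varphi)\wh f,
\]
and this function has variation at most $2$ along each branch. Hence $Lf\in H$. The formula defining $L$ is linear and coordinatewise weak* continuous, so $L(A_0)$ is weak* symmetric in $X^*$. By \eqref{small} and \eqref{mass},
\begin{equation}\label{first}
x^{**}(Lf)=v(f)+v(Lf-f)+\mu\big((1-\varphi)\wh f\,\big)>R-4\ep,\qquad f\in A_0.
\end{equation}

\emph{Step 5: A second weak* symmetric set.} Let $K$ be the set of all scalar functionals $h$ such that $|h|_s\le\gamma_s$ for all $s$ and $|\wh h|\le\varphi$. Then $0\in K=-K\subset B$. We claim that
\[
A_1=\{h\in K:\mu(\wh h)>S-4\ep\}
\]
is weak* dense in $K$, and therefore weak* symmetric.

Fix $h\in K$ and $n\ge1$. Define a scalar functional $h_n=(\alpha_s,0)_s$ by recursion on the length of $s$. On $T_n$ it has the same coordinates as $h$. For $s\notin T_n$ choose $\alpha_s\in[-\gamma_s,\gamma_s]$ so that $\wh h_n(s)+\alpha_s$ is as close as possible to $\wh g_n(s)$. We show by induction on the length of $t$ that
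\begin{equation}\label{track}
|\wh h_n(t)|\le\varphi(t),\qquad e(t):=|\wh h_n(t)-\wh g_n(t)|\le\max\Big\{1-\sum_{s\prec t}|g_n|_s,\ \norm{g_n}_2\Big\}.
\end{equation}
If every $s\prec t$ lies in $T_n$, then $\wh h_n(t)=\wh h(t)$, while $\wh g_n(t)$ and the sum in \eqref{track} vanish. So \eqref{track} holds. Otherwise $t=s\cat m$ with $s\notin T_n$. Then $\wh h_n(t)$ lies between $\wh h_n(s)$ and $\wh g_n(s)$, so $|\wh h_n(t)|\le\varphi(s)\le\varphi(t)$. Since $\gamma_s\ge2|g_n|_s$, we also have
\[
e(t)\le\max\{e(s)-\gamma_s,0\}+|g_n|_s\le\max\{e(s)-|g_n|_s,\ |g_n|_s\}.
\]
This completes the induction.

It follows from \eqref{track} and \eqref{increment} that $h_n\in K$ and
\[
|\wh h_n-\wh g_n|\le1-|\wh g_n|+\norm{g_n}_2.
\]
Hence $\mu(\wh h_n)>S-3\ep-\norm\mu\norm{g_n}_2$ by \eqref{mass}, and $h_n\in A_1$ for all large $n$. As $h_n\to h$ coordinatewise, the claim is proved. By \eqref{small} we have
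\begin{equation}\label{second}
x^{**}(h)>S-5\ep,\qquad h\in A_1.
\end{equation}

\emph{Step 6: Conclusion.} The set $A=\rho L(A_0)+A_1$ is weak* symmetric. For $f\in A_0$ and $h\in A_1$ we have
\[
\norm{Lf+h}_2\le1-\kappa+2\norm\gamma_2\le1,\qquad|\wh{Lf}+\wh h|\le(1-\varphi)+\varphi=1.
\]
Thus $Lf+h\in B$ and
\[
\rho Lf+h=(Lf+h)+(\rho-1)Lf\in W.
\]
So $A\subset B_{X^*}$, and \eqref{goal} follows from \eqref{first} and \eqref{second}.
\end{proof}

For Banach spaces $Y$ and $Z$ put
\[
\Delta_Z(Y)=\inf\{\norm J:J\colon Y\to Z\text{ bounded linear},\ \norm{Jy}\ge\norm y\text{ for all }y\in Y\},
\]
where $\inf\emptyset=\infty$.

\begin{prop}\label{lower}
Let $C'>0$ and let $Z$ be a separable Banach space such that $\dd(\clu{Z}{z_k},Z)\le C'\de{z_k}$ for all bounded sequences $(z_k)$ in $Z$. Then
\[
\Delta_Z(X(Y))\ge\frac{C}{C'}\,\Delta_Z(Y)
\]
for each nonzero separable Banach space $Y$.
\end{prop}

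\begin{proof}
Let $J:X(Y)\to Z$ be a bounded operator with $\norm{Jx}\ge\norm x$ for all $x$, and let $0<M<\Delta_Z(Y)$. We have to show that $\rho M\le2C'\norm J$.

Fix $s\in T$ and $u\in Z$. By \eqref{copy}, the operator $y\mapsto\rho^{-1}Jj_s(0,y)$ is admissible in the definition of $\Delta_Z(Y)$. So there is $y\in B_Y$ with $\norm{Jj_s(0,y)}>\rho M$. By the triangle inequality, after replacing $y$ by $-y$ if necessary, we have
\[
\norm{J(a_s+j_s(1,y))-u}>\rho M.
\]
Every neighborhood of $y$ contains $y_n$ for infinitely many $n$. Hence there is $z^*\in B_{Z^*}$ such that
\begin{equation}\label{many}
z^*(Ja_{s\cat n}-u)>\rho M\qquad\text{for infinitely many }n.
\end{equation}

Let $(u_k)$ be a sequence in $Z$ all of whose tails are dense. We choose inductively a branch $(s_k)$ and functionals $z_k^*\in B_{Z^*}$ such that, with $f_k=J^*z_k^*$,
\[
z_k^*(Ja_{s_{k+1}}-u_k)>\rho M\qquad\text{and}\qquad|f_i|_{s_{k+1}}<2^{-k}\quad(i\le k).
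\]
Given $s_k$, we obtain $z_k^*$ from \eqref{many} with $s=s_k$ and $u=u_k$. The functionals $f_1,\dots,f_k$ belong to $V^*$, so $|f_i|_{s_k\cat n}\to0$ as $n\to\infty$ for each $i\le k$. We can therefore take $s_{k+1}=s_k\cat n$, where $n$ is large and satisfies \eqref{many}.

By \eqref{increment}, for $l>k$ we have
\[
|\wh f_k(s_l)-\wh f_k(s_{k+1})|\le\sum_{m>k}|f_k|_{s_m}\le2^{1-k}.
\]
So each weak* cluster point $z^{**}$ of $(Ja_{s_l})$ satisfies
\[
\norm{z^{**}-u_k}\ge(z^{**}-u_k)(z_k^*)\ge\rho M-2^{1-k},\qquad k\in\en.
\]
Consequently $\dd(z^{**},Z)\ge\rho M$. On the other hand, $\de{Ja_{s_l}}\le2\norm J$ by \eqref{branch}. The assumption on $Z$ gives $\rho M\le2C'\norm J$.
\end{proof}

We can now finish the proof of Theorem~\ref{T3}. Let
\[
X_0=\er,\qquad X_{n+1}=X(X_n),\qquad X=\Big(\sum_{n=0}^\infty X_n\Big)_{\ell_2}.
\]
Each $X_n$ has $(S_\rho)$ by Proposition~\ref{upper}, and hence so does $X$ by Lemma~\ref{basic}(iii). Thus $X$ is a separable $C$-wsc space.

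Let $0<C'<C$, and let $Z$ be a separable space in which no bounded sequence satisfies the inequality stated in the theorem. Proposition~\ref{lower} gives
\[
\Delta_Z(X)\ge\Delta_Z(X_n)\ge(C/C')^n,\qquad n\in\en.
\]
So $\Delta_Z(X)=\infty$, which means that $Z$ contains no isomorphic copy of $X$. The theorem is proved.

\section{Proof of Example~\ref{E}}

For a real sequence $F$ let
\[
\nu(F)=\sup\Big\{\Big(\sum_{i=1}^{m-1}|F(n_{i+1})-F(n_i)|^2\Big)^{1/2}:n_1<\dots<n_m\Big\}.
\]
Let $\mathcal J$ be the James space of all null sequences $F$ with $\nu(F)<\infty$, equipped with the equivalent norm $\max\{\norm F_\infty,\frac\ep2\nu(F)\}$. The unit vectors form a shrinking basis of $\mathcal J$, and $\mathcal J^{**}$ is spanned by $\mathcal J$ and the constant sequence, see \cite[Example 1.d.2]{LT1}.

Put $X=\mathcal J^*$. The coordinate functionals lie in $B_X$ and converge weak* in $X^{**}$ to the functional $e(F)=\lim_nF(n)$, $F\in\mathcal J^{**}$. Thus $\norm e\le1$ and $X^{**}=X\oplus\er e$. In particular, $X$ is not weakly sequentially complete.

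Let $F\in B_{\mathcal J}$ be finitely supported and let $m$ lie beyond its support. Since $\nu(\chi_{(m,l]})\le2$, we have $\norm{F\pm\chi_{(m,l]}}\le1+\ep$ for all $l>m$. Passing to the weak* limit gives $\norm{F\pm\chi_{(m,\infty)}}\le1+\ep$ in $X^*=\mathcal J^{**}$. For $x\in X$ and $t\in\er$ it follows that
\[
(1+\ep)\norm{x+te}\ge x(F)+|t|-|\chi_{(m,\infty)}(x)|.
\]
The last term tends to zero as $m\to\infty$, because the basis is shrinking. Taking the supremum over $F$ we obtain $(1+\ep)\norm{x+te}\ge\norm x+\norm{te}$. So the projection $P(x+te)=x$ has the required property.

\section{Final remarks}

Theorems~\ref{T1} and~\ref{T2} hold for a complex space $X$ as well, with $\sigma$ computed in the underlying real space $X_R$. Indeed, by \cite[Section 5]{KPS} there is a real-linear isometry of $X^{**}$ onto $(X_R)^{**}$ which is a weak* homeomorphism and maps $X$ onto $X_R$. It preserves $\delta$, $\widetilde\delta$, $\dd$ and $\dh$, and it carries a projection with $\norm{I-2P}=1$ to a projection with the same property. Theorem~\ref{T3} is proved here for real spaces only.

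Two points remain unsettled. We do not know whether (ii) implies (i) with the same constant in Theorem~\ref{T2} for nonseparable spaces. (For the implication (iii)$\Rightarrow$(ii), the estimate with doubled constant was already known from \cite[Proposition 4.1]{K}.) Also, Theorem~\ref{T2} describes the $1$-wsc norms on a separable space and Theorem~\ref{T3} rules out the natural criterion for their existence, but we do not give an isomorphic description of the spaces admitting such a norm.

The lower estimate in Proposition~\ref{lower} depends on a bounded tree whose branches can be chosen to keep any finite set of functionals almost constant. This suggests the following problem.

\begin{question}
Does every separable quantitatively wsc Banach space with the Radon--Nikod\'ym property have an equivalent $1$-wsc norm?
\end{question}

\end{document}
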